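\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\textnormal{Ric}}
\newcommand{\sy}{\mathbb{Z}_2\times O(2)}
\newcommand{\cigar}{\textnormal{Cigar}}
\newcommand{\MM}{\mathcal{M}}

\begin{document}

\begin{abstract}
We give a short proof of Lai's theorem that every $\theta\in(0,\pi)$ is the asymptotic cone angle of a 3D flying wing. The main step is a maximum principle for an explicit function of the rotational Killing field.
\end{abstract}

\title[3D flying wings of every angle]{3D flying wings of every angle by a maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

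A steady gradient Ricci soliton is a complete Riemannian manifold $(M,g)$ with a potential function $f$ solving
\begin{equation}
\Ric=\nabla^2 f.
\end{equation}
The classical 3D examples are the Bryant soliton \cite{bryant}, which is asymptotic to a ray, and the product of a line with Hamilton's cigar \cite{cigar}, which is asymptotic to a half-plane. A 3D steady gradient soliton asymptotic to a sector of intermediate angle is called a flying wing. Hamilton predicted that flying wings exist. Lai constructed them in \cite{Lai1}, and showed in \cite{Lai3} that no angle is missed. This note gives a simpler proof of the latter result.

\begin{theorem}[Existence]\label{t: existence}
Every $\theta\in(0,\pi)$ is the asymptotic cone angle of a $\sy$-symmetric 3D flying wing $(M,g,f,p)$.
\end{theorem}

Here $p$ is a critical point of $f$. Write $\MM$ for the class of $\sy$-symmetric steady gradient solitons $(M,g,f,p)$ on $\R^3$ with scalar curvature $R(p)=1$. The same argument gives the second theorem of \cite{Lai3}.

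\begin{theorem}[Compactness]\label{t: compactness}
Every sequence in $\MM$ has a subsequence converging smoothly to a member of $\MM$. If the asymptotic cone angles of the sequence tend to $\alpha$, then every subsequential limit has angle $\alpha$. It is the Bryant soliton if $\alpha=0$, and $\R\times\cigar$ if $\alpha=\pi$.
\end{theorem}

The difficulty in both theorems is that the angle could jump in a smooth limit. In \cite{Lai3} this is excluded by showing that $R$ is almost constant far out along the rotation axis $\Gamma$, uniformly over the solitons concerned. That proof combines a quadratic curvature decay derived from Perelman's estimates, a uniform dimension reduction, distance distortion estimates and an ODE argument. It also draws on the asymptotic analysis and the critical point theorem of \cite{Lai2}. We use none of these.

Our idea is to write the angle both as an infimum and as a supremum of local quantities. Let $X$ be the rotational Killing field, let $\varphi=|X|$, and put
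\begin{equation}\label{e: W}
W=\frac{1-|\nabla\varphi|^2-\Ric(X,X)}{\varphi^2}\qquad\text{on }M\setminus\Gamma.
\end{equation}
We prove that the asymptotic cone angle $\alpha$ of any member of $\MM$ satisfies
\begin{equation}\label{e: main}
\inf_{\Gamma}R=\sin^2\frac{\alpha}{2}=4\sup_{M\setminus\Gamma}W.
\end{equation}
Under smooth convergence the left side is upper semicontinuous and the right side is lower semicontinuous, so the angle cannot jump. To prove \eqref{e: main}, we check by Bochner's formula that $W$ obeys a maximum principle, and then examine one sequence of level sets of $f$ in a single soliton. No estimate uniform in the soliton is required.

The first equality in \eqref{e: main} is due to Lai \cite[Theorem 1.4]{Lai1}. We reprove it because it comes from the same level sets. The second equality appears to be new. As in \cite{Lai3}, the solitons are obtained from the families of expanding solitons in \cite{Lai1}, by prescribing $R$ at a distant point of $\Gamma$.

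The numerator of $W$ is the analogue, for circle fibers over a surface, of the quantity $1-\psi_s^2+\psi\psi_{ss}$ that Angenent and Knopf \cite{AK} used for rotationally symmetric neckpinches. The equation for $\log\varphi$ used below is standard for warped product Ricci flows, see e.g.\ \cite{LS}. For 4D solitons with $O(3)$-symmetry, Fang also reads off the cone angle from the total curvature of a meridian surface \cite{Fang1}, and applies a maximum principle to a weighted Weyl curvature to characterize the Bryant soliton \cite{Fang2}.

\section{Preliminaries}

We use the following standard facts.

\begin{enumerate}
\item[(F1)] On a steady gradient soliton, $R+|\nabla f|^2$ is constant. In dimension three the sectional curvature is non-negative \cite{Chen}. It is either positive, or the universal cover is the product of $\R$ with a cigar or a flat plane. This follows from Hamilton's strong maximum principle and the classification of 2D steady solitons, see \cite{CLN}.
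\item[(F2)] A complete non-compact manifold with sectional curvature in $(0,1]$ has injectivity radius at least $\pi$ \cite[Appendix B]{CK}.
\item[(F3)] A complete half-plane with geodesic boundary and Gauss curvature $K\ge0$ has as asymptotic cone the Euclidean sector of angle $\pi-\int K$, which is a ray if this number is zero. This is the classical description of the limit cone of an open surface \cite[Chapter 3]{SST}, applied to the double.
\end{enumerate}

As in \cite{Lai1}, $\sy$-symmetry means an isometric action that is smoothly conjugate to the linear action on $\R\times\R^2$, with $p$ as the origin. Let $(M,g,f,p)\in\MM$ and normalize $f(p)=0$. Then $f$ is convex and invariant, and $R+|\nabla f|^2=1$. By (F1), either $M$ is $\R\times\cigar$, or it has positive curvature and $f$ is strictly convex and proper.

The fixed set of $O(2)$ is a unit speed geodesic $\Gamma:\R\to M$ with $\Gamma(0)=p$, and $\nabla f$ is tangent to it. So $R(\Gamma(s))=1-(f\circ\Gamma)'(s)^2$ is even in $s$ and non-increasing in $|s|$. We identify $M/O(2)$ with a totally geodesic half-plane $N\subset M$ bounded by $\Gamma$. Off $\Gamma$ we have
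\[
g=g_N+\varphi^2d\vartheta^2,\qquad X=\partial_\vartheta,\qquad \vartheta\in\R/2\pi\mathbb{Z}.
\]
Let $K\ge 0$ be the Gauss curvature of $N$, and set
\[
u=\log\varphi,\qquad e=X/\varphi,\qquad S=-\varphi^{-1}\nabla_N^2\varphi,\qquad P=\operatorname{tr}S.
\]
For a unit vector $v\in TN$, the sectional curvature of $v\wedge e$ is $S(v,v)$. Thus $S\ge0$, and $\varphi$ is concave on $N$. The warped product formulas give
\begin{equation}\label{e: hess}
\begin{aligned}
\nabla^2f|_{TN}&=Kg_N+S, &\qquad \nabla^2f(e,e)&=P=\langle\nabla f,\nabla u\rangle,\\
\nabla^2u|_{TN}&=-S-du\otimes du, &\qquad \nabla^2u(e,e)&=|\nabla u|^2,
\end{aligned}
\end{equation}
and the mixed components vanish. Since $|\nabla X|^2=2|\nabla\varphi|^2$, the function
\[
A:=\varphi^2W=1-\tfrac12|\nabla X|^2-\Ric(X,X)
\]
is smooth on all of $M$. It vanishes on $\Gamma$, and $A\le1$ everywhere.

For $\lambda\in[0,1]$ and $m=\sqrt{1-\lambda^2}$, let $M_\lambda$ be the soliton
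\[
g=dz^2+dr^2+\varphi^2d\vartheta^2,\qquad
\varphi=\frac2\lambda\tanh\frac{\lambda r}{2},\qquad
f=mz+2\log\cosh\frac{\lambda r}{2}.
\]
For $\lambda>0$ this is $\R\times\cigar$ with $R=\lambda^2$ on the axis. For $\lambda=0$ we take $\varphi=r$, so that $M_0$ is flat. On $M_\lambda$ we have $|\nabla\varphi|=1-\lambda^2\varphi^2/4$ and $P=\lambda^2|\nabla\varphi|/2$. Hence
\begin{equation}\label{e: model}
W=\frac{\lambda^4\varphi^2}{16}\le\frac{\lambda^2}{4},\qquad\text{and}\qquad W\to\frac{\lambda^2}{4}\quad\text{as }r\to\infty.
\end{equation}

The next lemma is routine. Quotients are excluded by the same argument as in \cite[Lemma 3.1]{Lai3}.

\begin{lem}\label{l: limits}
Let $(M_i,g_i,f_i,p_i)\in\MM$ and $q_i\in\Gamma_i$. Then a subsequence of $(M_i,g_i,f_i-f_i(q_i),X_i,q_i)$ converges smoothly to a steady gradient soliton with a Killing field. If $q_i=p_i$, then the actions subconverge too, and the limit is in $\MM$.
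\end{lem}

\begin{proof}
The metrics subconverge by $0\le R\le1$, Shi's estimates, (F2) and Hamilton's compactness theorem \cite{Ham}. The potentials subconverge because $|\nabla f_i|\le1$ and $\nabla^2f_i=\Ric$. The Killing fields subconverge because $X_i(q_i)=0$, $|\nabla X_i|^2(q_i)=2$ and $\nabla^2X_i=\textnormal{Rm}*X_i$.

Let $q_i=p_i$. Isometries fixing $p_i$ are determined by their differentials there, so the actions subconverge. If the limit has positive curvature, the gradient flow of its strictly convex potential identifies it equivariantly with the tangent space at the base point. Otherwise it is a quotient of $\R\times\cigar$. In a non-trivial quotient, the zero set of the limit Killing field would be a closed geodesic, and the field would not vanish on the boundary of a compact tube around it. Then for large $i$ the zero set $\Gamma_i$ of $X_i$ could not leave the corresponding compact region of $M_i$, which is absurd.
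\end{proof}

Finally, we quote the approximating solitons. They are Deruelle's expanders \cite{De}, asymptotic to cones over 2-spheres whose areas tend to zero.

\begin{prop}[{\cite[Section 2, proof of Theorem 1.1]{Lai1}}]\label{p: families}
There are $\sy$-symmetric 3D expanding gradient solitons $(M_{i,\mu},g_{i,\mu},p_{i,\mu})$, $i\in\mathbb{N}$, $\mu\in[0,1]$, with $R(p_{i,\mu})=1$ and depending smoothly on $\mu$, such that:
\begin{enumerate}
\item For any sequence $\mu_i$, a subsequence of $(M_{i,\mu_i},g_{i,\mu_i},p_{i,\mu_i})$ converges smoothly and equivariantly to a member of $\MM$.
\item As $i\to\infty$, $M_{i,0}$ converges to the Bryant soliton and $M_{i,1}$ converges to $\R\times\cigar$.
\end{enumerate}
\end{prop}

\section{Two formulas for the asymptotic cone angle}

In this section we prove \eqref{e: main} for a fixed $(M,g,f,p)\in\MM$. For $\R\times\cigar=M_1$ it follows from \eqref{e: model}, so we assume that the curvature is positive. We begin with the maximum principle. Write $\Delta_f=\Delta+\langle\nabla f,\nabla\,\cdot\,\rangle$ for the drift Laplacian of $M$.

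\begin{lem}[Maximum principle]\label{l: max}
On $M\setminus\Gamma$ we have
\begin{equation}\label{e: subsolution}
\Delta_fW\ge4|\nabla u|^2\,W.
\end{equation}
Consequently, if $b,\epsilon,t>0$ and $A\le b\varphi^2+\epsilon$ on $\{f=t\}$, then $A\le b\varphi^2+\epsilon$ on $\{f\le t\}$.
\end{lem}

\begin{proof}
By \eqref{e: hess} we have $\Delta_fu=0$ and
\[
W=e^{-2u}-|\nabla u|^2-P=e^{-2u}-\langle\nabla u,\nabla(u+f)\rangle.
\]
Also $\Delta_ff=R+|\nabla f|^2=1$. The curvature term $\Ric-\nabla^2f$ in the weighted Bochner formula vanishes, so
\[
\Delta_fe^{-2u}=4|\nabla u|^2e^{-2u},\qquad
\Delta_f\langle\nabla u,\nabla(u+f)\rangle=2\langle\nabla^2u,\nabla^2(u+f)\rangle.
\]
By \eqref{e: hess}, $\nabla^2(u+f)$ equals $Kg_N-du\otimes du$ on $TN$ and $|\nabla u|^2+P$ on $(e,e)$. Therefore
\begin{align*}
\langle\nabla^2u,\nabla^2(u+f)\rangle
&=-K\big(P+|\nabla u|^2\big)+S(\nabla u,\nabla u)+|\nabla u|^4+|\nabla u|^2\big(|\nabla u|^2+P\big)\\
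&\le2|\nabla u|^2\big(|\nabla u|^2+P\big),
\end{align*}
where we used $K\ge0$ and $0\le S\le Pg_N$. This proves \eqref{e: subsolution}.

The function $Z=(A-\epsilon)/\varphi^2=W-\epsilon e^{-2u}$ also satisfies \eqref{e: subsolution}, and it tends to $-\infty$ at $\Gamma$. If the second assertion failed, $Z$ would have a local maximum greater than $b$ in $\{f<t\}\setminus\Gamma$. There $0\ge\Delta_fZ\ge4|\nabla u|^2Z$, so $\nabla u=0$. This contradicts $\langle\nabla f,\nabla u\rangle=P>0$.
\end{proof}

Next we describe the level sets. The mirror of the $\mathbb{Z}_2$-action cuts $N$ into two quadrants, and we let $N_+$ be the one containing $\Gamma([0,\infty))$. For $t>0$, the set $N_+\cap\{f=t\}$ is an arc from $\Gamma$ to the mirror that meets both orthogonally. Parametrize it by arclength as $c_t:[0,\ell_t]\to N_+$, with $c_t(0)\in\Gamma$. Its images under $\sy$ cover $\{f=t\}$. Define $\lambda\in[0,1)$ by
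\[
\lambda^2=\inf_\Gamma R=\lim_{s\to\infty}R(\Gamma(s)).
\]

\begin{lem}[Level sets]\label{l: levels}
The following hold.
\begin{enumerate}
\item The function $\varphi$ is non-decreasing along each $c_t$.
\item There are $t_i\to\infty$ such that $(M,g,f-t_i,X,c_{t_i}(0))$ converges smoothly to $M_\lambda$, based at $z=r=0$. Moreover $\ell_{t_i}\to\infty$, and $c_{t_i}$ converges to a meridian $c:[0,\infty)\to M_\lambda$ of the surface $\{f=0\}$.
\item $\pi-\int_NK=2\arcsin\lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The geodesic curvature of $c_t$ in $N$ is
\begin{equation}\label{e: kappa}
\kappa=\frac{\nabla^2f(c_t',c_t')}{|\nabla f|}=\frac{K+S(c_t',c_t')}{|\nabla f|}>0.
\end{equation}
Since $\nabla_{c_t'}c_t'=-\kappa\nabla f/|\nabla f|$ and $\langle\nabla f,\nabla\varphi\rangle=\varphi P\ge0$, along $c_t$ we have
\[
\varphi''\le-\varphi\,S(c_t',c_t')\le0.
\]
By symmetry $\varphi'(\ell_t)=0$, and (1) follows. As $\varphi(0)=0$, we also obtain
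\begin{equation}\label{e: tail}
\int_\rho^{\ell_t}S(c_t',c_t')\le\frac{1}{\varphi(\rho)}\int_\rho^{\ell_t}(-\varphi'')=\frac{\varphi'(\rho)}{\varphi(\rho)}\le\frac1\rho,\qquad 0<\rho<\ell_t.
\end{equation}

(2) The region $N_+\cap\{f\le t\}$ is a triangle with three right angles and two geodesic sides. By the Gauss--Bonnet theorem,
\begin{equation}\label{e: GB}
\int_{c_t}\kappa=\frac\pi2-\int_{N_+\cap\{f\le t\}}K.
\end{equation}
So $K$ is integrable on $N_+$. By the coarea formula and $|\nabla f|\le1$, the function $t\mapsto\int_{c_t}K$ is integrable on $(0,\infty)$. The function $t\mapsto\Ric(\Gamma',\Gamma')|_{c_t(0)}$ is integrable too, since its integral is $\int_0^\infty(f\circ\Gamma)''(f\circ\Gamma)'\,ds\le\frac12$. Choose $t_i\to\infty$ along which both functions tend to zero, and take a limit based at $c_{t_i}(0)$ by Lemma \ref{l: limits}.

Let $v$ be the limit of $\Gamma'$ at the base point. There $\Ric(v,v)=0$, $R=\lambda^2$ and $\nabla f=mv$, with $m=\sqrt{1-\lambda^2}>0$. Also $X$ vanishes there, and $\nabla X$ generates the rotations about $v$. By (F1), the universal cover of the limit splits in the direction $v$. These data then identify it, together with $f$ and $X$, as $M_\lambda$. A deck transformation preserves $f$ and $X$, so it fixes the only point where both vanish, and is trivial. Thus the limit is $M_\lambda$.

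Since $m>0$, the surfaces $\{f=t_i\}$ converge smoothly to the non-compact surface of revolution $\{f=0\}\subset M_\lambda$. The former lie within distance $2\ell_{t_i}$ of the base points, so $\ell_{t_i}\to\infty$. The meridians $c_{t_i}$ are geodesics of these surfaces issuing from the base points, so they subconverge to a meridian $c$.

(3) The curve $c$ is a graph over $r\in[0,\infty)$ in the flat $(z,r)$ half-plane, with normal $\nabla f=(m,\lambda\tanh\frac{\lambda r}2)$. So its total curvature is $\arctan(\lambda/m)=\arcsin\lambda$. By convexity, $|\nabla f|\ge\delta$ on $\{f\ge1\}\subset M$ for some $\delta>0$. Then \eqref{e: kappa} and \eqref{e: tail} give
\[
0\le\int_{c_{t_i}}\kappa-\int_{c_{t_i}|_{[0,\rho]}}\kappa\le\frac1\delta\Big(\int_{c_{t_i}}K+\frac1\rho\Big).
\]
Letting $i\to\infty$ and then $\rho\to\infty$, we get $\int_{c_{t_i}}\kappa\to\arcsin\lambda$. Now (3) follows from \eqref{e: GB}.
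\end{proof}

\begin{prop}\label{p: main}
The asymptotic cone of $M$ is a sector of angle $\alpha=2\arcsin\lambda$, and $\sup_{M\setminus\Gamma}W=\lambda^2/4$. Hence \eqref{e: main} holds on $\MM$.
\end{prop}

\begin{proof}
By Lemma \ref{l: levels}(3) and (F3), the asymptotic cone of $N=M/O(2)$ is a sector of angle $2\arcsin\lambda$. The orbits have length $2\pi\varphi$, so $M$ has the same asymptotic cone provided that $\varphi=o(d(p,\cdot))$. To see this, use the concavity of $\varphi$:
\[
\varphi(x)\le\varphi(y)+|\nabla\varphi|(y)\,d(x,y),\qquad x,y\in N.
\]
If $\lambda>0$, Lemma \ref{l: levels}(2) provides points $y$ with $|\nabla\varphi|(y)$ arbitrarily small. If $\lambda=0$, then $N$ is asymptotic to a ray, and taking $y\in\Gamma$ gives $\varphi(x)\le d(x,\Gamma)=o(d(p,x))$. This proves the first assertion.

By Lemma \ref{l: levels}(2) and \eqref{e: model}, we have $\sup W\ge\lambda^2/4$. For the reverse inequality, fix $b>\lambda^2/4$ and $\epsilon>0$. Along $c$ the function $\varphi$ tends to $2/\lambda\in(0,\infty]$, so we can fix $\rho$ with $b\varphi^2(c(\rho))>1$. For large $i$ we claim that $A\le b\varphi^2+\epsilon$ along $c_{t_i}$.

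On $[0,\rho]$ this follows from smooth convergence, because $A\le b\varphi^2$ on $M_\lambda$ by \eqref{e: model}. On $[\rho,\ell_{t_i}]$, Lemma \ref{l: levels}(1) gives
\[
A\le1<b\varphi^2(c_{t_i}(\rho))\le b\varphi^2.
\]
So the claim holds. By symmetry the inequality holds on $\{f=t_i\}$, and by Lemma \ref{l: max} it holds on $\{f\le t_i\}$. Letting $i\to\infty$, then $\epsilon\to0$ and $b\to\lambda^2/4$, we conclude that $W\le\lambda^2/4$.
\end{proof}

\section{Proof of main results}

The values $R(\Gamma(s))$, and the values of $W$ at points off $\Gamma$, pass to the limit under smooth equivariant convergence. Together with \eqref{e: main}, this gives both theorems.

\begin{proof}[Proof of Theorem \ref{t: existence}]
Let $a=\sin^2\frac\theta2\in(0,1)$. The scalar curvature of the Bryant soliton tends to zero at infinity, so it has $R(\Gamma(k))<a$ for every large integer $k$. On $\R\times\cigar$ we have $R(\Gamma(k))=1>a$. Fix such a $k$. By Proposition \ref{p: families}(2) and the intermediate value theorem, for each large $i$ there is $\mu_i$ with $R(\Gamma(k))=a$ on $M_{i,\mu_i}$. Proposition \ref{p: families}(1) then yields a soliton $M^{(k)}\in\MM$ with $R(\Gamma(k))=a$.

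By the monotonicity of $R$ along $\Gamma$ and by \eqref{e: main}, the soliton $M^{(k)}$ satisfies
\[
R(\Gamma(s))\ge a\quad\text{for }|s|\le k,\qquad\qquad 4W\le a\quad\text{off }\Gamma.
\]
Let $M\in\MM$ be a subsequential limit as $k\to\infty$, given by Lemma \ref{l: limits}, and let $\alpha$ be its angle. Both inequalities pass to $M$, the first now for all $s$. By \eqref{e: main},
\[
a\le\inf_\Gamma R=\sin^2\frac\alpha2=4\sup_{M\setminus\Gamma}W\le a.
\]
So $\alpha=\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t: compactness}]
The first assertion is Lemma \ref{l: limits}. Let $M$ be a subsequential limit of solitons $M^{(i)}\in\MM$ with angles $\alpha_i\to\alpha$. By the same lemma we may assume that the convergence is equivariant. On $M^{(i)}$, \eqref{e: main} gives
\[
4W(x)\le\sin^2\frac{\alpha_i}2\le R(\Gamma(s))\qquad\text{for all }x\notin\Gamma\text{ and }s\in\R.
\]
Hence $4\sup W\le\sin^2\frac\alpha2\le\inf_\Gamma R$ on $M$, and \eqref{e: main} shows that $M$ has angle $\alpha$.

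If $\alpha=\pi$, then $R\equiv1$ on $\Gamma$, so $f$ is not strictly convex and $M$ is $\R\times\cigar$. For $\alpha=0$ we quote, as does \cite{Lai3}, Lai's uniqueness theorem: a $\sy$-symmetric 3D steady gradient soliton asymptotic to a ray is the Bryant soliton \cite[Theorem 1.2]{Lai1}. That theorem is used nowhere else in this note.
\end{proof}

\end{document}
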